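\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\RE}{\mathsf{E}(\mathcal{C}_n)}
\newcommand{\Pe}{P_{\mathrm{e}}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Etrc}{E_{\mathrm{trc}}}
\newcommand{\Eex}{E_{\mathrm{ex}}}
\newcommand{\Elt}{E_{\mathrm{lt}}}
\newcommand{\Eut}{E_{\mathrm{ut}}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
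\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title{Exact Large Deviations Rates of the\\ Error Exponent of Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error exponent of a random constant composition code concentrates at the exponent of the typical random code (TRC). We determine the decay rates of both of its tails, for every discrete memoryless channel and every generalized likelihood decoder. This closes the gaps between the bounds of Tamir, Merhav, Weinberger and Guill\'en i F\`abregas. At coding rate $R$, the probability of falling below a level $E_0$ smaller than the TRC exponent decays exponentially if $E_0>R$, and we find its exponent. If $E_0<R$, its logarithm is of order $ne^{n(R-E_0)}$. For maximum--likelihood decoding we also find the leading constant, which exhibits a phase transition between repeated codewords and clusters governed by the information bottleneck function. For the upper tail, we find the double--exponential rate whenever the probability is not zero, including above the expurgated exponent. An example disproves the conjecture that the truncation of this rate at $R$ can be removed.
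\end{abstract}

\section{Introduction}

The classical random coding exponent $\Er(R)$ describes the error probability averaged over an ensemble of codes. At low rates, a few poor codewords dominate this average, and discarding them leads to the expurgated exponent $\Eex(R)$ \cite{Gallager}. The performance of one code $\calC_n$ drawn from the ensemble is described instead by the random variable
\begin{equation}
\RE=-\tfrac1n\log \Pe(\calC_n).
\end{equation}
Its limiting mean is the exponent $\Etrc(R)$ of the typical random code (TRC). Barg and Forney \cite{BF} found it for the binary symmetric channel (BSC). Nazari \emph{et al.} \cite{Nazari} bounded it for a general discrete memoryless channel (DMC). Merhav \cite{MerhavTRC} determined it for constant composition codes under the generalized likelihood decoder (GLD) of \cite{MerhavGLD}.

Less is known about the tails of $\RE$. Ahlswede and Dueck \cite{AD} showed that falling short of $\Er(R)$ is double--exponentially unlikely when $R>\Er(R)$. The work closest to ours is that of Tamir, Merhav, Weinberger and Guill\'en i F\`abregas \cite{TMWG}. Their Theorem~1 places $\prob\{\RE\le E_0\}$ between two exponential bounds, which agree for some channels, such as the $z$--channel and the binary erasure channel.\footnote{An exponentially tight expression was announced in the conference paper \cite{AMG}. The later full version \cite{TMWG} states two different bounds instead.} For small $E_0$, they show that the decay is super--exponential, without determining its speed. Their Theorem~2 gives double--exponential bounds on $\prob\{\RE\ge E_0\}$. These differ even for the $z$--channel, and the lower bound requires $E_0<\Eex(R)$. The rate in their upper bound is truncated at $R$, and they conjecture that the truncation can be removed.

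Later, Truong \emph{et al.} \cite{TCFG} proved concentration and one--sided tail estimates under maximum--likelihood (ML) decoding, for both the i.i.d.\ and the constant composition ensembles. Truong and Guill\'en i F\`abregas \cite{TG} derived bounds similar to those of \cite{TMWG} for random Gilbert--Varshamov codes. We know of no matching bounds for a general DMC, in either tail.

This paper provides such bounds. The results are summarized below, with $\Elt$ and $\Eut$ denoting single--letter functions defined in Section~\ref{sec:main}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Event & Range & $-\log(\text{probability})$\\
\hline
$\RE\le E_0$ & $0<E_0<\min\{R,\Etrc(R)\}$ & $\Theta(ne^{n(R-E_0)})$, exact constant for ML\\
$\RE\le E_0$ & $R<E_0<\Etrc(R)$ & $n(\Elt(R,E_0)+o(1))$\\
$\RE\ge E_0$ & $\Etrc(R)<E_0<\Eex(R)$ & $e^{n(\Eut(R,E_0)+o(1))}$\\
$\RE\ge E_0$ & $E_0>\Eex(R)$ & $e^{n(R+o(1))}$, unless no such code exists\\
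\hline
\end{tabular}
\end{center}
For ML decoding and for additive decoding metrics, the second and third rows hold at every $E_0$ in their ranges. For a general metric, the rate functions may have countably many jumps, and at a jump we bound the rate by the two one--sided limits. We do not decide when a code exists in the last row. That is the problem of finding the reliability function, which remains open.

Our method differs from the type class enumeration of \cite{TMWG}. We use the fact that the error probability of a message is a monotone, subadditive function of the list of its competitors, and we reveal the codewords one at a time, as in \cite{AD}. The main new steps are a covering argument for the upper tail (Lemma~\ref{lem:cover}) and the reduction of the lower tail to an image size problem (Section~\ref{sec:ML}).

Sections 2 and 3 fix the notation and the model. Section 4 states and discusses the results, and Sections 5--8 prove the theorems. Auxiliary results are proved in the appendices.

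\section{Notation Conventions}

Capital letters denote random variables, and boldface letters denote vectors of length $n$. Logarithms are natural, $[t]_+=\max\{t,0\}$, and $h$ is the binary entropy function. A minimum over the empty set is $\infty$, and a maximum over it is $-\infty$. The argument $E_0^-$ indicates a limit from the left.

A subscript on an information measure names the underlying distribution. We write $\hat P_{\bx\by}$ for a joint type, $\hat I(\bx;\bx')$ for empirical mutual information, $\calT(Q)$ for a type class, and $\calT(Q_{Y|X}|\bx)$ for a conditional type class.

The relation $a_n\doteq b_n$ means $\frac1n\log(a_n/b_n)\to0$. The relation $a_n\lesssim b_n$ means $a_n\le(n+1)^cb_n$, where $c$ depends only on the alphabet sizes, and $a_n\asymp b_n$ means $a_n\lesssim b_n\lesssim a_n$. Inequalities in the proofs are asserted for all sufficiently large $n$.

\section{Problem Formulation}

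Let $W$ be a DMC with finite alphabets $\calX$ and $\calY$. Fix $R>0$ and a composition $Q_X$ with full support. The block length $n$ runs through the integers for which $T=\calT(Q_X)$ is non--empty. The code $\calC_n$ consists of $M=\lceil e^{nR}\rceil$ independent codewords $\bX_1,\dots,\bX_M$, each uniform on $T$, and the messages are equiprobable.

Given $\by$, the GLD selects message $m$ with probability proportional to $q(\bX_m,\by)$, where $q(\bx,\by)=\exp\{ng(\hat P_{\bx\by})\}$. We assume that, for some set $\calD\supseteq\{(x,y):W(y|x)>0\}$, the metric $g$ is real and continuous on the distributions supported in $\calD$ and equals $-\infty$ elsewhere. The choice $\calD=\calX\times\calY$ is the model of \cite{TMWG}. The extension admits the \emph{likelihood metric} $g(Q)=\E_Q\log W(Y|X)$ even when $W$ has zeros. We call $g$ \emph{additive} if it is linear where it is finite. The error probability under the likelihood metric is within a factor of two of the ML error probability \cite{LCV}. Accordingly, all exponents for ML decoding are computed with the likelihood metric.

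A \emph{list} is a finite sequence of words from $T$, with repetitions allowed. The error probability of $\bx\in T$ against a list $A$ of competitors is
\begin{equation}\label{eq:pe}
\Pe(\bx|A)=\sum_{\by:\,W(\by|\bx)>0}W(\by|\bx)\,\phi\Big(\sum_{\bx'\in A}\frac{q(\bx',\by)}{q(\bx,\by)}\Big),\qquad \phi(t)=\frac{t}{1+t}.
\end{equation}
Since $\phi$ is increasing and subadditive, $\Pe(\bx|A)$ is monotone and subadditive in $A$. We write $\Pe(\bx|\bx')$ when there is a single competitor. Let $A_{<m}$, $A_{>m}$ and $A_{\ne m}$ be the lists of codewords with the indicated indices, and put
\begin{equation}
S=M\Pe(\calC_n)=\sum_{m=1}^M\Pe(\bX_m|A_{\ne m}),\qquad \tau=Me^{-nE_0}.
\end{equation}
The lower tail is $\{\RE\le E_0\}=\{S\ge\tau\}$, and the upper tail is $\{\RE\ge E_0\}=\{S\le\tau\}$.

We next recall the known exponents. Let $\calQ$ be the set of distributions $V_{XX'}$ with both marginals equal to $Q_X$. Let $\calP$ be the polytope of distributions $Q_{XX'Y}$ with $Q_{XX'}\in\calQ$ under which $W(Y|X)>0$ and $(X',Y)\in\calD$ almost surely. The types of length $n$ in these sets form $\calQ_n$ and $\calP_n$. We abbreviate
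\[
I_V=I_V(X;X'),\quad I_Q=I_Q(X;X'),\quad D_Q=D(Q_{Y|X}\|W|Q_X),\quad d_Q=[g(Q_{XY})-g(Q_{X'Y})]_+ .
\]
Define
\begin{align}
\alpha(R,Q_Y)&=R+\max\{g(Q_{\tilde XY})-I_Q(\tilde X;Y):\ Q_{\tilde X}=Q_X,\ I_Q(\tilde X;Y)\le R\},\label{eq:alpha}\\
\gamma^*(Q)&=D_Q+I_Q(X';Y|X)+[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})]_+,
\end{align}
where the maximum in \eqref{eq:alpha} is over $Q_{\tilde X|Y}$, and let $\Gamma(V,R)=\inf\{\gamma^*(Q):Q\in\calP,\ Q_{XX'}=V\}$. The formulas of \cite{MerhavTRC,MerhavGLD}, which we take as definitions, are
\begin{equation}
\Etrc(R)=\inf_{V\in\calQ:\,I_V\le2R}\{\Gamma(V,R)+I_V-R\},\qquad
\Eex(R)=\inf_{V\in\calQ:\,I_V\le R}\{\Gamma(V,R)+I_V-R\}.
\end{equation}
In \cite{TMWG}, the upper bound on the lower tail and the lower bound on the upper tail have the respective rates
\begin{align}
\Elt^{\rm ub}(R,E_0)&=\inf\{[I_V-2R]_+:\ V\in\calQ,\ \Gamma(V,R)+R-E_0\le[2R-I_V]_+\},\label{eq:oldlt}\\
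\Eut^{\rm lb}(R,E_0)&=\sup\{2R-I_V:\ V\in\calQ,\ I_V\le2R,\ \Gamma(V,R)+I_V-R\le E_0\}.\label{eq:oldut}
\end{align}

\section{Main Results}\label{sec:main}

Our formulas avoid the inner optimization \eqref{eq:alpha}. They use two continuous functions on $\calP$,
\begin{align}
\gamma(Q)&=D_Q+I_Q(X';Y|X)+d_Q,\\
f(Q)&=D_Q+[I_Q(X';X,Y)+d_Q-R]_+ .
\end{align}
The first governs a code with two codewords. The second is a GLD version of the expression of Csisz\'ar and K\"orner \cite{CK81}; see also \cite{Nazari}. By the chain rule,
\begin{equation}\label{eq:fg}
\gamma(Q)+I_Q-R\le f(Q)\le\gamma(Q)+[I_Q-R]_+ .
\end{equation}
With $Q$ ranging over $\calP$, define
\begin{equation}
F(r)=\min_{I_Q\le r}f(Q),\qquad J(t)=\min_{\gamma(Q)\le t}I_Q,\qquad K(E)=\min_{f(Q)\le E}I_Q,
\end{equation}
and the rate functions
\begin{equation}
\Elt(R,E_0)=J(E_0-R)-2R,\qquad \Eut(R,E_0)=\min\{R,\,2R-K(E_0)\}.
\end{equation}
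The next proposition, proved in Appendix C, relates them to the earlier bounds.

\begin{proposition}\label{prop:id}
\begin{enumerate}
\item $\Etrc(R)=F(2R)$ and $\Eex(R)=F(R)$.
\item If $R\le E_0<\Etrc(R)$, then $\Elt(R,E_0)=\Elt^{\rm ub}(R,E_0)\in(0,\infty)$.
\item If $E_0>\Etrc(R)$, then $\Eut(R,E_0)=\min\{R,\Eut^{\rm lb}(R,E_0)\}$. This is smaller than $R$ if and only if $E_0<\Eex(R)$.
\item $J$ and $K$ are non--increasing and right--continuous. If $g$ is additive, then $\Elt(R,\cdot)$ is continuous on $(R,\infty)$ and $\Eut(R,\cdot)$ is continuous on $(\Etrc(R),\infty)$.
\end{enumerate}
\end{proposition}

We write $\Er(R)=F(\infty)$ for the random coding exponent of the GLD \cite{MerhavGLD}. Since $f(Q)>R$ whenever $I_Q>2R$,
\begin{equation}\label{eq:Er}
\Er(R)\ge\min\{R,\Etrc(R)\}.
\end{equation}

\subsection{The Lower Tail}

Our first theorem is proved in Section~\ref{sec:LT}.

\begin{theorem}\label{thm:LT}
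Consider any DMC and any GLD.
\begin{enumerate}
\item[(a)] If $R<E_0<\Etrc(R)$, then every limit point of $-\frac1n\log\prob\{\RE\le E_0\}$ lies in the interval $[\Elt(R,E_0),\Elt(R,E_0^-)]$. Thus, wherever $\Elt(R,\cdot)$ is continuous,
\begin{equation}
\prob\{\RE\le E_0\}\doteq\exp\{-n\Elt(R,E_0)\}.
\end{equation}
The same holds for ML decoding.
\item[(b)] If $0<E_0<\min\{R,\Etrc(R)\}$, then
\begin{equation}\label{eq:deep}
\frac{\Er(R)-E_0}{2}-o(1)\le\frac{-\log\prob\{\RE\le E_0\}}{ne^{n(R-E_0)}}\le H(Q_X)+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) shows that the upper bound of \cite[Theorem 1]{TMWG} is the tight one. The left inequality of \eqref{eq:deep} is a GLD version of the bound of \cite{AD}, and its constant is positive by \eqref{eq:Er}. The speed changes at $E_0=R$ because each message contributes at most one to $S$. If $E_0>R$, then $\tau\to0$, and a single close pair of codewords spoils the code. If $E_0<R$, then exponentially many messages must be affected.

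For the ML decoder, we can replace \eqref{eq:deep} by a limit. Let $(X,Y)\sim Q_X\times W$. Let $\bar X$ be the class of $X$ when inputs with identical rows of $W$ are identified, so that $H(\bar X)=H(Q_X)$ if the rows are distinct. For $s\ge0$, let
\begin{equation}
\Phi(s)=\inf\{I(X;U):\ U-X-Y,\ I(X;Y|U)\le s\},
\end{equation}
where $U$ takes finitely many values. This is a form of the information bottleneck function, which goes back to Witsenhausen and Wyner \cite{WW}. It is finite and non--increasing. It is convex by time sharing, and hence continuous on $(0,\infty)$. The following theorem is proved in Section~\ref{sec:ML}.

\begin{theorem}\label{thm:ML}
For any DMC under ML decoding, and for $0<E_0<\min\{R,\Etrc(R)\}$,
\begin{equation}\label{eq:ML}
\lim_{n\to\infty}\frac{-\log\prob\{\RE\le E_0\}}{ne^{n(R-E_0)}}=\min\{H(\bar X)-R,\ \Phi(R-E_0)\}-E_0 .
\end{equation}
\end{theorem}

The two terms correspond to two ways of drawing a bad code. In the first, about $\tau$ codewords repeat other codewords. In the second, about $\tau$ codewords fall in one conditional type class $\calT(Q_{X|U}|\bu)$, inside which only about $e^{nI(X;Y|U)}$ messages can be distinguished.

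Both mechanisms occur. Take a BSC with crossover probability $p\in(0,\frac12)$ and uniform $Q_X$. Mrs.\ Gerber's lemma \cite{WZ} gives $\Phi(s)=\log2-h(a)$, where $a\le\frac12$ solves $h(p+a-2pa)=h(p)+s$. Clusters therefore dominate when $h(a)>R$ at $s=R-E_0$. For $p=0.1$ and $R=0.1$, the theorem covers $0<E_0<0.1$. Clusters dominate below $E_0\approx0.065$, and repetitions dominate above it.

\subsection{The Upper Tail}

\begin{theorem}\label{thm:UT}
Consider any DMC, with any GLD or with ML decoding, and let $E_0>\Etrc(R)$. Restrict $n$ to the block lengths for which $\prob\{\RE\ge E_0\}>0$. If $E_0<\Eex(R)$, these include all large $n$. Then every limit point of $\frac1n\log(-\log\prob\{\RE\ge E_0\})$ lies in $[\Eut(R,E_0^-),\Eut(R,E_0)]$. Thus, wherever $\Eut(R,\cdot)$ is continuous,
\begin{equation}
\prob\{\RE\ge E_0\}=\exp\big\{-e^{n(\Eut(R,E_0)+o(1))}\big\}.
\end{equation}
In particular, the double--exponential rate is $R$ for every $E_0>\Eex(R)$.
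\end{theorem}

The two halves of the theorem are proved in Sections \ref{sec:UTub} and \ref{sec:UTlb}. By Proposition~\ref{prop:id}, the lower bound of \cite[Theorem 2]{TMWG} is the tight one. On the double--exponential scale, the cheapest way to draw a good code with $E_0<\Eex(R)$ is to avoid all pairs whose empirical mutual information is about $K(E_0)$ or more.

For the BSC with ML decoding, put $d_{\rm B}=-\log(2\sqrt{p(1-p)})$. If $Q\{X\ne X'\}=\delta$, then $I_Q=\log2-h(\delta)$, and the minimum of $\gamma$ over $Q_{Y|XX'}$ is the Bhattacharyya exponent $\delta d_{\rm B}$. Hence
\begin{align*}
\Elt(R,E_0)&=\log2-h\big((E_0-R)/d_{\rm B}\big)-2R, && R<E_0<\Etrc(R),\\
\Eut(R,E_0)&=2R-\log2+h(\delta_0), && \Etrc(R)<E_0<\Eex(R),
\end{align*}
where $\delta_0$ is the largest root in $[0,\frac12]$ of $\delta d_{\rm B}+\log2-h(\delta)-R=E_0$.

We finally turn to the conjecture in \cite[Section 4.2]{TMWG}. Define
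\begin{align*}
\beta(R,Q_Y)&=\max_{Q_{\tilde X|Y}:\,Q_{\tilde X}=Q_X}\{g(Q_{\tilde XY})+[R-I_Q(\tilde X;Y)]_+\},\\
\Lambda(V,R)&=\inf_{Q\in\calP:\,Q_{XX'}=V}\{D_Q+I_Q(X';Y|X)+\beta(R,Q_Y)-g(Q_{X'Y})\},\\
\hat E(R,E_0)&=\sup_{V\in\calQ}\min\{2R-I_V,\ E_0-\Lambda(V,R)-I_V+R\}.
\end{align*}
When $\hat E>0$, the upper bound of \cite[Theorem 2]{TMWG} has the double--exponential rate $\min\{R,\hat E\}$. Removing the truncation, as conjectured there, would give the rate $\hat E$. Appendix D shows that this is impossible in general.

\begin{proposition}\label{prop:cex}
There are a DMC, a composition and a real--valued additive metric such that, for $R=3/4$ and $E_0=2$, one has $\hat E(R,E_0)\ge0.93$, whereas
\[
\prob\{\RE\ge E_0\}\ge\exp\{-e^{n(3/4+o(1))}\}
\]
along the multiples of $10$. The same holds with the likelihood metric and with ML decoding.
\end{proposition}

\section{Proof of Theorem \ref{thm:LT}}\label{sec:LT}

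For a list $A$, a word $\bx\in T$ and $V\in\calQ_n$, let $N_V(\bx,A)$ count the entries $\bx'$ of $A$ with $\hat P_{\bx\bx'}=V$. Let $A^r(\bx)$ be the sublist of entries with $\hat I(\bx;\bx')\le r$. Call $A$ \emph{$\epsilon$--regular} if
\begin{equation}
N_V(\bx,A)<e^{n([R-I_V]_++\epsilon)}\qquad\text{for all }\bx\in T,\ V\in\calQ_n .
\end{equation}
Every sublist of an $\epsilon$--regular list is $\epsilon$--regular. The next two lemmas are proved in Appendix B, and the standard facts used below are collected in Appendix A.

\begin{lemma}\label{lem:one}
Let $A$ be a fixed list of at most $M$ words.
\begin{enumerate}
\item[(a)] If $\bX$ is uniform on $T$ and $0\le r\le\infty$, then $\E\,\Pe(\bX|A^r(\bX))\lesssim e^{-nF(r)}$.
\item[(b)] If $A$ is non--empty and $\epsilon$--regular, then for every $\bx\in T$,
\[
\Pe(\bx|A)\lesssim e^{n\epsilon}\Big(e^{-nF(R)}+\max_{\bx'\in A}\Pe(\bx|\bx')\Big).
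\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:del}
Fix $\epsilon>0$. For all large $n$ and all $t>0$, with probability at least $1-2e^{-t}$, the code can be made $\epsilon$--regular by deleting fewer than $t$ codewords. The code itself is $\epsilon$--regular with probability at least $1-2\exp\{-e^{n\epsilon}\}$.
\end{lemma}

Let $\calA_r$ be the event that $\hat I(\bX_m;\bX_{m'})\le r$ for all $m\ne m'$. For a fixed $\bx\in T$, put
\begin{equation}\label{eq:eta}
\eta_r=\prob\{\hat I(\bx;\bX_1)>r\}\lesssim e^{-nr}.
\end{equation}
This probability does not depend on $\bx$.

\subsection{Upper Bounds on the Probability of the Lower Tail}

By subadditivity,
\begin{equation}\label{eq:split}
S\le\sum_m\Pe(\bX_m|A_{<m})+\sum_m\Pe(\bX_m|A_{>m}).
\end{equation}
If $S\ge\tau$, one of the two sums is at least $\tau/2$. Reversing the order of the codewords exchanges the sums, so it suffices to treat the first one and double the bound.

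For part (b), the terms of the first sum lie in $[0,1]$. By Lemma~\ref{lem:one}(a) with $r=\infty$, the mean of the $m$th term given $A_{<m}$ is at most $\mu/M$, where $\mu\lesssim Me^{-n\Er(R)}$. Fact~\ref{fact:ch}(a) gives
\[
\prob\{S\ge\tau\}\le2(2e\mu/\tau)^{\tau/2}\le\exp\{-\tfrac12n\tau(\Er(R)-E_0-o(1))\}.
\]
Since $\tau=(1+o(1))e^{n(R-E_0)}$, this is the left inequality of \eqref{eq:deep}.

For part (a), choose $r$ with $2R<r<J(E_0-R)$, which is possible by Proposition~\ref{prop:id}. By compactness, there is $\epsilon>0$ such that
\begin{equation}\label{eq:slack}
F(2R)\ge E_0+3\epsilon,\qquad \gamma(Q)\ge E_0-R+3\epsilon\quad\text{whenever }I_Q\le r .
\end{equation}
If $2R<I_Q\le r$, then $f(Q)\ge\gamma(Q)+R$ by \eqref{eq:fg}. Hence $F(r)\ge E_0+3\epsilon$.

Suppose that $\calA_r$ occurs and that the code is $\epsilon$--regular. By \eqref{eq:slack} and \eqref{eq:pair}, we have $\Pe(\bX_m|\bX_{m'})\lesssim\tau e^{-3n\epsilon}$ for all $m\ne m'$. Lemma~\ref{lem:one}(b) then shows that every term in \eqref{eq:split} is at most $b=\tau e^{-n\epsilon}$. On this event, the $m$th term of the first sum therefore equals
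\[
\xi_m=\min\{b,\ \Pe(\bX_m|A_{<m}^r(\bX_m))\}.
\]
The variables $\xi_m$ are defined for every code, and Lemma~\ref{lem:one}(a) gives $\E[\xi_m|A_{<m}]\lesssim e^{-n(E_0+3\epsilon)}$. By Fact~\ref{fact:ch}(a), $\prob\{\sum_m\xi_m\ge\tau/2\}\le\exp\{-e^{n\epsilon}/2\}$. Using Lemma~\ref{lem:del} and \eqref{eq:eta}, we obtain
\[
\prob\{S\ge\tau\}\le M^2\eta_r+2\exp\{-e^{n\epsilon}\}+2\exp\{-e^{n\epsilon}/2\}\lesssim e^{-n(r-2R)}.
\]
Letting $r\uparrow J(E_0-R)$ gives the exponent $\Elt(R,E_0)$. The bound also applies to the ML decoder, whose error probability is no larger.

\subsection{Lower Bounds on the Probability of the Lower Tail}

For part (b), let $k=\lceil\tau\rceil$, so that $k<M$. The first $k+1$ codewords coincide with probability $|T|^{-k}\ge e^{-nkH(Q_X)}$. In that case, monotonicity gives $S\ge(k+1)\phi(k)=k\ge\tau$.

For part (a), take $E\in(R,E_0)$ and let $Q$ attain $J(E-R)$. By Proposition~\ref{prop:id}, $I_Q>2R$. By Fact~\ref{fact:types}, there are $Q^{(n)}\in\calP_n$ converging to $Q$. Let $N$ count the pairs $m<m'$ whose codewords have the joint type $Q^{(n)}_{XX'}$. If $N\ge1$, then monotonicity and \eqref{eq:pair} give
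\[
S\ge e^{-n(E-R+o(1))}\ge2\tau .
\]
The factor two takes care of ML decoding.

The indicators summed in $N$ are pairwise independent, because the probability of a joint type given one of the two words does not depend on that word. Their total mean is $\mu\doteq e^{-n(I_Q-2R)}$. Therefore
\[
\prob\{N\ge1\}\ge\frac{(\E N)^2}{\E N^2}\ge\frac{\mu}{1+\mu}\doteq e^{-n\Elt(R,E)} .
\]
Letting $E\uparrow E_0$ completes the proof of Theorem~\ref{thm:LT}.

\section{Proof of Theorem \ref{thm:ML}}\label{sec:ML}

In this section, $g$ is the likelihood metric. Put
\[
s=R-E_0,\qquad \theta=\min\{H(\bar X)-R,\ \Phi(s)\}.
\]
We must show that the logarithm of the probability is $-n\tau(\theta-E_0+o(1))$.

Let $X'$ be a conditionally independent copy of $X$ given $Y$. This choice of $Q$ shows that $\Er(R)\le[I(X;Y)-R]_+$, so \eqref{eq:Er} gives $I(X;Y)>R+E_0$. Also $H(\bar X)\ge I(X;Y)$, and $I(X;U)\ge I(Y;U)=I(X;Y)-I(X;Y|U)$ whenever $U-X-Y$. Thus $\theta\ge I(X;Y)-R>E_0$.

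We shall also need the identity
\begin{equation}\label{eq:J0}
J(0)=H(\bar X).
\end{equation}
Indeed, $\gamma(Q)=0$ if and only if $Y$ has law $W(\cdot|X)$ given $(X,X')$ and $d_Q=0$. Under the first condition, $d_Q=\E_Q D(W(\cdot|X)\|W(\cdot|X'))$, which vanishes exactly when $\bar X=\bar X'$ almost surely. Then $I_Q\ge H(\bar X)$, with equality if $X$ and $X'$ are conditionally independent given $\bar X$.

Define
\[
\Delta(\bx|A)=\sum_{\by}\min\Big\{W(\by|\bx),\ \max_{\bx'\in A}W(\by|\bx')\Big\}\in[0,1],
\]
with $\Delta=0$ for the empty list. This function is subadditive in $A$. Since $\min\{1,t\}\le2\phi(t)$, it satisfies $\Delta(\bx|A)\le2\Pe(\bx|A)$. By repeated use of $\max\{a,b\}=a+b-\min\{a,b\}$, the ML error probability multiplied by $M$ is
\begin{equation}\label{eq:SML}
S_{\rm ML}=M-\sum_{\by}\max_mW(\by|\bX_m)=\sum_{m=1}^M\Delta(\bX_m|A_{<m}).
\end{equation}
In particular, adding codewords never decreases $S_{\rm ML}$.

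\subsection{An Upper Bound on the Probability}

The next lemma limits the number of words that an arbitrary short list can harm. It is a variant of the image size bounds in \cite[Chapter 15]{CKbook}, and is proved in Appendix B.

\begin{lemma}\label{lem:image}
Fix $s,\delta>0$. For every sufficiently small $\epsilon>0$ and all large $n$, each list $A$ of at most $e^{n(s+\epsilon)}$ words satisfies
\[
\prob\{\Delta(\bX|A)\ge e^{-n\epsilon}\}\le e^{-n(\Phi(s)-\delta)},
\]
where $\bX$ is uniform on $T$.
\end{lemma}

Fix $\delta$ with $0<2\delta<\theta-E_0$. Choose $\epsilon>0$ so small that Lemma~\ref{lem:image} applies, $3\epsilon<\Er(R)$, and $J(3\epsilon)>H(\bar X)-\delta$. The last requirement can be met by \eqref{eq:J0} and right--continuity.

Call a list \emph{admissible} if it can be split into an $\epsilon$--regular list $A'$ and a list $A''$ of at most $e^{n(s+\epsilon)}$ words. Sublists of admissible lists are admissible. By Lemma~\ref{lem:del}, the code is admissible except with probability $2\exp\{-e^{n(s+\epsilon)}\}$.

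Let $A$ be an admissible list of at most $M$ words. Suppose that $\Delta(\bx|A')\ge e^{-n\epsilon}$. Since $F(R)\ge\Er(R)>3\epsilon$, Lemma~\ref{lem:one}(b) and \eqref{eq:pair} yield $\bx'\in A'$ and $Q\in\calP_n$ with $Q_{XX'}=\hat P_{\bx\bx'}$ and $\gamma(Q)\le3\epsilon$. In particular, $\hat I(\bx;\bx')\ge J(3\epsilon)$. A union bound over $\bx'$ gives
\[
\prob\{\Delta(\bX|A')\ge e^{-n\epsilon}\}\le e^{-n(H(\bar X)-R-\delta)}.
\]
Applying Lemma~\ref{lem:image} to $A''$ and using subadditivity, we get
\begin{equation}\label{eq:jump}
\prob\{\Delta(\bX|A)\ge2e^{-n\epsilon}\}\le2e^{-n(\theta-\delta)}.
\end{equation}

Set $\lambda=n(\theta-E_0-2\delta)$. When $\Delta<2e^{-n\epsilon}$, we have $\lambda\Delta\le1$ and hence $e^{\lambda\Delta}\le1+2\lambda\Delta$. Otherwise we use $e^{\lambda\Delta}\le e^\lambda$. By \eqref{eq:jump},
\begin{equation}\label{eq:mgf}
\E e^{\lambda\Delta(\bX|A)}\le1+2\lambda\,\E\Delta(\bX|A)+2e^{-n(E_0+\delta)}\le1+e^{-nE_0}.
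\end{equation}
The last step uses $\E\Delta(\bX|A)\lesssim e^{-n\Er(R)}$, from Lemma~\ref{lem:one}(a), and $\Er(R)>E_0$.

Let $\xi_m=\Delta(\bX_m|A_{<m})$ if $A_{<m}$ is admissible, and $\xi_m=0$ otherwise. Iterating \eqref{eq:mgf} gives $\E\exp\{\lambda\sum_m\xi_m\}\le e^\tau$. For an admissible code, $\sum_m\xi_m=S_{\rm ML}$. Markov's inequality now yields
\[
\prob\{S_{\rm ML}\ge\tau\}\le e^{-(\lambda-1)\tau}+2\exp\{-e^{n(s+\epsilon)}\}=\exp\{-n\tau(\theta-E_0-2\delta-o(1))\}.
\]
Since $\delta$ is arbitrary, the upper bound follows.

\subsection{A Lower Bound on the Probability}

\subsubsection*{Repeated codewords}

Replace each letter of each codeword by its class. The resulting images are independent and uniform on a type class $\bar T$, with $|\bar T|\doteq e^{nH(\bar X)}$. Let $M'=\lfloor M/2\rfloor$. The expected number of equal pairs among the first $M'$ images is at most $M'^2/|\bar T|=o(M')$. So, with probability at least $\frac12$, they take at least $M'/2$ distinct values.

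Given such a first half, each of the next $M'$ images repeats one of these values, independently, with probability at least $p=M'/(2|\bar T|)$. Every repetition contributes $\Delta=1$ to \eqref{eq:SML}. For $k=\lceil\tau\rceil$, we have $M'p/k\doteq e^{-n(H(\bar X)-R-E_0)}\to0$. Hence \eqref{eq:bin} gives
\begin{equation}\label{eq:rep}
\prob\{S_{\rm ML}\ge\tau\}\ge\frac12\Big(\frac{M'p}{e^2k}\Big)^k=\exp\{-n\tau(H(\bar X)-R-E_0+o(1))\}.
\end{equation}

\subsubsection*{A cluster of codewords}

Fix $\delta>0$. By continuity of $\Phi$, there are a distribution $Q_{UXY}=Q_{UX}\times W$ and $\zeta>0$ such that
\[
I(X;Y|U)+2\zeta<s,\qquad I(X;U)\le\Phi(s)+\delta .
\]
Round $Q_{U|X}$ to a conditional type without enlarging its support, and fix $\bu$ of the resulting $U$--type. Let $\calG\subseteq T$ be the set of words that have the resulting joint type with $\bu$. Then $p=|\calG|/|T|\doteq e^{-nI(X;U)}$. The set
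\[
\calB=\Big\{\by:\ \prod_iQ_{Y|U}(y_i|u_i)\ge e^{-n(H(Y|U)+\zeta)}\Big\}
\]
has at most $e^{n(H(Y|U)+\zeta)}$ elements. By Chebyshev's inequality, uniformly over inputs $\bx\in\calG$, the output satisfies both $\bY\in\calB$ and $W(\bY|\bx)\le e^{-n(H(Y|X)-\zeta)}$ with probability $1-o(1)$. Therefore, any $k=\lceil(1+\delta)\tau\rceil$ words $\bx_1,\dots,\bx_k\in\calG$ obey
\[
\sum_{\by}\max_{j\le k}W(\by|\bx_j)\le|\calB|e^{-n(H(Y|X)-\zeta)}+o(k)\le e^{n(I(X;Y|U)+2\zeta)}+o(k)=o(k).
\]
If at least $k$ codewords lie in $\calG$, then \eqref{eq:SML} and its monotonicity give $S_{\rm ML}\ge k-o(k)\ge\tau$. Since $I(X;U)\ge\theta>E_0$, we have $Mp/k\doteq e^{-n(I(X;U)-E_0)}\to0$, and \eqref{eq:bin} gives
\[
\prob\{S_{\rm ML}\ge\tau\}\ge\exp\{-n\tau(1+\delta)(\Phi(s)+\delta-E_0+o(1))\}.
\]
Letting $\delta\downarrow0$ and taking the better of this bound and \eqref{eq:rep} proves Theorem~\ref{thm:ML}.

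\section{Proof of the Upper Bound of Theorem \ref{thm:UT}}\label{sec:UTub}

The proof in \cite{TMWG} bounds the denominator of the GLD simultaneously for all channel outputs. We avoid this step by keeping only the competitors of a single joint type, which can only decrease \eqref{eq:pe}. Let $M'=\lfloor M/2\rfloor$, and let $p_V$, $v_Q$, $w_Q$ and $\rho_Q$ be as in \eqref{eq:pvw}.

\begin{lemma}\label{lem:cover}
Let $n$ be large, $Q\in\calP_n$ and $p=p_{Q_{XX'}}$. Outside an event of probability at most $\exp\{-\min\{M',M'^2p\}/320\}$,
\begin{equation}\label{eq:cover}
\Pe(\calC_n)\ge\frac{w_Q}{144}\min\{1,\ M'p\,v_Qe^{-nd_Q}\}\asymp e^{-nf(Q)} .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} We drop the subscript $Q$ from $v$, $w$ and $\rho$. The first $M'$ codewords serve as competitors, and the next $M'$ as transmitted words.

\subsubsection*{Revealing the competitors}

Give $\Omega=\calT(Q_{XY})$ the uniform probability measure. An index $j\le M'$ is \emph{near} $\bx$ if $(\bx,\bX_j)\in\calT(Q_{XX'})$. It \emph{hits} $(\bx,\by)\in\Omega$ if $(\bx,\bX_j,\by)\in\calT(Q)$. A fixed point of $\Omega$ is hit by $j$ with probability $pv$. By permutation symmetry, whatever the value of $\bX_j$, the index $j$ is near a fraction $p$ of $T$ and hits a fraction $pv$ of $\Omega$.

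Put $L_1=\lceil4M'p\rceil$ and $L_2=\lceil4M'pv\rceil$. Call $(\bx,\by)$ \emph{open at time $j$} if fewer than $L_1$ indices $i<j$ are near $\bx$, and fewer than $L_2$ indices $i<j$ hit $(\bx,\by)$. The averages of these two counts over $\Omega$ are at most $M'p$ and $M'pv$. By Markov's inequality on $\Omega$, the open points have measure at least $\frac12$, at all times and for every realization of the code.

Let $\xi_j$ be the measure of the points that are open at time $j$ and are hit by $j$. Then $0\le\xi_j\le pv$ and $\E[\xi_j|A_{<j}]\ge pv/2$. By Fact~\ref{fact:ch}(b),
\begin{equation}\label{eq:first}
\sum_{j\le M'}\xi_j\ge M'pv/4
\end{equation}
except with probability $e^{-M'/16}$.

Let $N(\bx,\by)$ count the indices that hit $(\bx,\by)$ while it is open, and let $\psi(\bx)$ be the average of $N(\bx,\by)$ over $\by\in\calT(Q_{Y|X}|\bx)$. Then
\begin{equation}\label{eq:psi}
N(\bx,\by)\le L_2,\qquad \psi(\bx)\le L_1v,\qquad \frac1{|T|}\sum_{\bx\in T}\psi(\bx)=\sum_{j\le M'}\xi_j .
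\end{equation}
The middle inequality holds because only the first $L_1$ indices near $\bx$ can contribute to $\psi(\bx)$, and each contributes at most $v$.

\subsubsection*{Revealing the transmitted words}

Condition on a list $A=(\bX_1,\dots,\bX_{M'})$ that satisfies \eqref{eq:first}. The variables $\psi(\bX_m)$, $M'<m\le2M'$, are then independent. By \eqref{eq:psi}, they lie in $[0,L_1v]$ and have mean at least $M'pv/4$. By Fact~\ref{fact:ch}(b),
\begin{equation}\label{eq:second}
\sum_{m=M'+1}^{2M'}\psi(\bX_m)\ge M'^2pv/8
\end{equation}
except with probability $\exp\{-M'^2p/(32L_1)\}$. Since $L_1\le5\max\{1,M'p\}$, this probability is at most $e^{-\nu}$, where $\nu=\min\{M',M'^2p\}/160$.

Each index that hits $(\bx,\by)$ contributes $\rho$ to the inner sum in \eqref{eq:pe}. Since $N\le L_2$, we have $\phi(N\rho)\ge N\rho/(1+L_2\rho)$. Hence
\[
\Pe(\bx|A)\ge\frac{w\rho\,\psi(\bx)}{1+L_2\rho}\ge\frac{w\rho\,\psi(\bx)}{6\max\{1,\rho,M'pv\rho\}}.
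\]
We sum this over the transmitted words and use monotonicity, \eqref{eq:second} and $M'\ge M/3$. The result is
\[
\Pe(\calC_n)\ge\frac{w}{144}\min\{M'pv\rho,\ M'pv,\ 1\},
\]
which is \eqref{eq:cover}. The total failure probability is at most
\[
e^{-M'/16}+e^{-\nu}\le e^{-\nu}(1+e^{-M'/20})\le e^{-\nu/2}.
\]
The last step holds because $\nu\ge1/(160|T|)$, while $e^{-M'/20}$ is double--exponentially small. This proves the lemma.

\subsubsection*{Final Steps}

Take $E\in(\Etrc(R),E_0)$, let $Q$ attain $K(E)$, and choose $Q^{(n)}\in\calP_n$ converging to $Q$. Since $f(Q^{(n)})\le E+o(1)$, the lower bound in \eqref{eq:cover} exceeds $2e^{-nE_0}$. Also $\min\{M',M'^2p\}\doteq e^{n\Eut(R,E)}$. Thus, for the GLD as well as for ML decoding,
\[
\prob\{\RE\ge E_0\}\le\exp\{-e^{n(\Eut(R,E)-o(1))}\}.
\]
Letting $E\uparrow E_0$ proves the upper bound.

\section{Proof of the Lower Bound of Theorem \ref{thm:UT}}\label{sec:UTlb}

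If $E_0\ge\Eex(R)$, then $\Eut(R,E_0)=R$. Any non--empty event has probability at least $|T|^{-M}\ge\exp\{-e^{n(R+o(1))}\}$, which is the required bound.

Now let $E_0<\Eex(R)$. Then $R<K(E_0)\le2R$. Choose $r\in(R,K(E_0))$, so that $F(r)>E_0$ and $M\eta_r\to0$. We reveal the codewords one at a time, as in the Gilbert--Varshamov construction (cf.\ \cite{SSG}). Each of them forbids a fraction $\eta_r$ of $T$, and therefore
\[
\prob\{\calA_r\}\ge(1-M\eta_r)^M\ge e^{-2M^2\eta_r}.
\]

Condition on $\calA_r$ and on $A_{\ne m}=A$. Then $\bX_m$ is uniform on $\{\bx\in T:A^r(\bx)=A\}$, a set that contains at least half of $T$. With $\bX$ uniform on $T$, Lemma~\ref{lem:one}(a) gives
\[
\E[\Pe(\bX_m|A_{\ne m})\mid\calA_r,\ A_{\ne m}=A]\le2\,\E\,\Pe(\bX|A^r(\bX))\lesssim e^{-nF(r)}.
\]
It follows that $\E[S|\calA_r]\le\tau/2$. By Markov's inequality,
\[
\prob\{\RE\ge E_0\}\ge\tfrac12\prob\{\calA_r\}\ge\exp\{-e^{n(2R-r+o(1))}\}.
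\]
This is positive, and it holds for ML decoding as well. Letting $r\uparrow K(E_0)$ completes the proof of Theorem~\ref{thm:UT}.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{Preliminaries}

For $V\in\calQ_n$, $Q\in\calP_n$ and $(\bx,\bx')\in\calT(Q_{XX'})$, define the following quantities. The estimates are the usual ones of the method of types \cite{CKbook}.
\begin{equation}\label{eq:pvw}
\begin{aligned}
p_V&=\frac{|\calT(V)|}{|T|^2}\asymp e^{-nI_V},&
v_Q&=\frac{|\calT(Q_{Y|XX'}|\bx,\bx')|}{|\calT(Q_{Y|X}|\bx)|}\asymp e^{-nI_Q(X';Y|X)},\\
w_Q&=W(\calT(Q_{Y|X}|\bx)\,|\,\bx)\asymp e^{-nD_Q},\quad&
\rho_Q&=e^{n(g(Q_{X'Y})-g(Q_{XY}))}.
\end{aligned}
\end{equation}
Note that $\min\{1,\rho_Q\}=e^{-nd_Q}$. Since $\frac12\min\{1,t\}\le\phi(t)\le\min\{1,t\}$, for any $\bx,\bx'\in T$ we have
\begin{equation}\label{eq:pair}
\Pe(\bx|\bx')=\sum_Qw_Qv_Q\phi(\rho_Q)\asymp\sum_Qe^{-n\gamma(Q)}.
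\end{equation}
The sums run over the polynomially many $Q\in\calP_n$ with $Q_{XX'}=\hat P_{\bx\bx'}$.

\begin{fact}\label{fact:types}
Every $Q\in\calP$ is a limit of types $Q^{(n)}\in\calP_n$.
\end{fact}
Indeed, the matrix $nQ_{XX'}$ has integer row and column sums. By the integrality theorem for network flows, its entries can be rounded up or down while keeping these sums. One then rounds each conditional distribution of $Y$ without enlarging its support.

\begin{fact}\label{fact:ch}
Let $\xi_1,\dots,\xi_N\in[0,b]$ be adapted to a filtration $(\mathcal F_j)$, and let $\mu>0$.
\begin{enumerate}
\item[(a)] If $\E[\xi_j|\mathcal F_{j-1}]\le\mu/N$ for all $j$, then $\prob\{\sum_j\xi_j\ge t\}\le(e\mu/t)^{t/b}$ for $t\ge\mu$.
\item[(b)] If $\E[\xi_j|\mathcal F_{j-1}]\ge\mu/N$ for all $j$, then $\prob\{\sum_j\xi_j\le\mu/2\}\le e^{-\mu/(8b)}$.
\end{enumerate}
\end{fact}
These are Chernoff bounds. They follow by iterating $e^{\lambda\xi/b}\le1+(e^\lambda-1)\xi/b$, with $e^\lambda=t/\mu$ in (a) and $e^\lambda=\frac12$ in (b).

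Finally, let $Z$ be binomial with parameters $N$ and $p\le\frac12$, and let $k$ be a positive integer with $Np\le k\le N$. Then
\begin{equation}\label{eq:bin}
\prob\{Z\ge k\}\ge\binom Nkp^k(1-p)^N\ge\Big(\frac{Np}{k}\Big)^ke^{-2Np}\ge\Big(\frac{Np}{e^2k}\Big)^k .
\end{equation}

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{Proof of Lemma \ref{lem:one}}

Fix $\bx$. Let $N_Q(\by)$ count the entries $\bx'$ of $A$ with $(\bx,\bx',\by)\in\calT(Q)$. If $W(\by|\bx)>0$, the competitors with $Q\notin\calP_n$ have $q(\bx',\by)=0$. By subadditivity, the value of $\phi$ in \eqref{eq:pe} is therefore at most $\sum_{Q\in\calP_n}\min\{1,N_Q(\by)e^{-nd_Q}\}$.

The output falls in $\calT(Q_{Y|X}|\bx)$ with probability $w_Q$. Given this event it is uniform, and $N_Q$ has mean $N_{Q_{XX'}}(\bx,A)v_Q$. Jensen's inequality gives
\begin{equation}\label{eq:basic}
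\Pe(\bx|A)\le\sum_{Q\in\calP_n}w_Q\min\{1,\ N_{Q_{XX'}}(\bx,A)\,v_Qe^{-nd_Q}\}.
\end{equation}

For (a), apply \eqref{eq:basic} to $A^r(\bX)$, so that only terms with $I_Q\le r$ remain. We have $\E N_V(\bX,A)\le Mp_V$. Another application of Jensen's inequality bounds the mean of each remaining term by
\[
w_Q\min\{1,Mp_{Q_{XX'}}v_Qe^{-nd_Q}\}\lesssim e^{-nf(Q)}\le e^{-nF(r)}.
\]

For (b), regularity shows that a term of \eqref{eq:basic} with $I_Q\le R$ is $\lesssim e^{n\epsilon}e^{-nf(Q)}\le e^{n\epsilon}e^{-nF(R)}$. A term with $I_Q>R$ vanishes unless some $\bx'\in A$ has $\hat P_{\bx\bx'}=Q_{XX'}$. In that case it is $\lesssim e^{n\epsilon}e^{-n\gamma(Q)}\lesssim e^{n\epsilon}\Pe(\bx|\bx')$, by \eqref{eq:pair}.

\subsection*{Proof of Lemma \ref{lem:del}}

We use the deletion method for upper tails; see Janson and Ruci\'nski \cite{JR}. Let $L_V=\lceil e^{n([R-I_V]_++\epsilon)}\rceil$. Call a set $B$ of indices a \emph{witness} if, for some $V\in\calQ_n$ and $\bx\in T$, it has exactly $L_V$ elements and $\hat P_{\bx\bX_j}=V$ for all $j\in B$. Since $Mp_V/L_V\lesssim e^{-n\epsilon}$,
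\[
\sigma:=\sum_Be^{|B|}\,\prob\{B\text{ is a witness}\}\le\sum_V|T|\Big(\frac{e^2Mp_V}{L_V}\Big)^{L_V}\le\sum_V|T|e^{-L_V}\le\frac12 .
\]
Delete witnesses one after another until none is left, and let $Z$ be the number of deleted indices. The remaining list is $\epsilon$--regular.

The deleted witnesses are disjoint, and disjoint sets are witnesses independently of each other. Summing over all finite sequences of disjoint sets gives $\E e^Z\le\sum_{j\ge0}\sigma^j\le2$. Hence $\prob\{Z\ge t\}\le2e^{-t}$. If the code is not $\epsilon$--regular, then $Z\ge e^{n\epsilon}$, which proves the second assertion.

\subsection*{Proof of Lemma \ref{lem:image}}

Write $H_W=H(Y|X)$. For $\zeta>0$, let
\[
\calB=\Big\{\by:\ \max_{\bx'\in A}W(\by|\bx')\ge e^{-n(H_W+2\zeta)}\Big\},\qquad\text{so that}\quad|\calB|\le e^{n(s+\epsilon+H_W+2\zeta)}.
\]
By Hoeffding's inequality, there is $c=c(\zeta,W)>0$ such that, for each input $\bx\in T$, the outputs with $W(\by|\bx)<e^{-n(H_W+\zeta)}$ have total probability at most $e^{-nc}$. Every other $\by\notin\calB$ satisfies $\max_{\bx'\in A}W(\by|\bx')\le e^{-n\zeta}W(\by|\bx)$. Thus
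\[
\Delta(\bx|A)\le W(\calB|\bx)+e^{-nc}+e^{-n\zeta}.
\]
Take $\epsilon<\min\{c,\zeta,\frac14\}$ and let $\calG=\{\bx\in T:\Delta(\bx|A)\ge e^{-n\epsilon}\}$. We may assume that $\calG$ is non--empty. Every $\bx\in\calG$ has $W(\calB|\bx)\ge e^{-2n\epsilon}$.

Let $X^n$ be uniform on $\calG$, and let $Y^n$ be the channel output. Given $X^n=\bx$, let $\tilde Y^n$ have the law $W(\cdot|\bx)$ conditioned on $\calB$. The divergence of this law from $W(\cdot|\bx)$ is at most $2n\epsilon$. Marton's inequality \cite{Marton} states that a product measure $P$ on $\calY^n$ and any probability measure $\tilde P$ have a coupling with mean Hamming distance at most $\sqrt{nD(\tilde P\|P)/2}$. We can therefore couple $Y^n$ and $\tilde Y^n$ at mean distance at most $n\sqrt\epsilon$. Fano's inequality in each coordinate and the concavity of $h$ give
\[
H(Y^n)\le H(\tilde Y^n)+\sum_iH(Y_i|\tilde Y_i)\le\log|\calB|+n\big(h(\sqrt\epsilon)+\sqrt\epsilon\log|\calY|\big).
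\]

Let $i$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(U,X,Y)=((i,X^{i-1}),X_i,Y_i)$. Then $(X,Y)\sim Q_X\times W$ and $U-X-Y$. Since the channel is memoryless,
\[
H(Y^n)\ge\sum_iH(Y_i|Y^{i-1},X^{i-1})=nH(Y|U).
\]
Hence $I(X;Y|U)=H(Y|U)-H_W\le s'$, where $s'=s+\epsilon+2\zeta+h(\sqrt\epsilon)+\sqrt\epsilon\log|\calY|$. It follows that
\[
\log|\calG|=H(X^n)=nH(X|U)\le n(H(Q_X)-\Phi(s')),
\]
and so $|\calG|/|T|\lesssim e^{-n\Phi(s')}$. By continuity, $\Phi(s')>\Phi(s)-\delta$ if first $\zeta$ and then $\epsilon$ are chosen small enough.

\section*{Appendix C}
\subsection*{Proof of Proposition \ref{prop:id}}

For $Q\in\calP$, put $f^*(Q)=\gamma^*(Q)+I_Q-R$ and $\alpha=\alpha(R,Q_Y)$. We first establish three statements.
\begin{enumerate}
\item[(i)] $\gamma^*(Q)\ge\gamma(Q)$ and $f^*(Q)\ge f(Q)$.
\item[(ii)] If $\alpha\le g(Q_{XY})$, then equality holds in both.
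\item[(iii)] If $\alpha>g(Q_{XY})$, then some $\tilde Q\in\calP$ has $I_{\tilde Q}\le R$ and $f^*(\tilde Q)=D_Q\le\min\{f(Q),\gamma(Q)\}$.
\end{enumerate}
The first inequality in (i) is immediate. Since $f=\max\{D_Q,\gamma+I_Q-R\}$, the second reduces to $f^*(Q)\ge D_Q$. This is clear if $I_Q(X';X,Y)\ge R$. Otherwise $Q_{X'|Y}$ is feasible in \eqref{eq:alpha}, so
\[
\alpha-g(Q_{X'Y})\ge R-I_Q(X';Y)\ge R-I_Q(X';X,Y),
\]
and again $f^*(Q)\ge D_Q$. In case (ii), $\gamma^*=\gamma$ by definition, and then $f^*\le f$ by \eqref{eq:fg}. In case (iii), let $\tilde Q=Q_{XY}\times Q_{\tilde X|Y}$, where $Q_{\tilde X|Y}$ attains \eqref{eq:alpha} and $\tilde X$ plays the role of $X'$. Then $I_{\tilde Q}\le I(\tilde X;X,Y)=I(\tilde X;Y)\le R$ and $\alpha-g(Q_{\tilde XY})=R-I(\tilde X;Y)$. Hence $f^*(\tilde Q)=D_Q$.

\emph{Item 1.} By (i)--(iii), $\inf\{f^*(Q):I_Q\le r\}=F(r)$ for every $r\ge R$. Take $r=2R$ and $r=R$.

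\emph{Item 2.} Since $E_0<\Etrc(R)$, no $V$ with $I_V\le2R$ is feasible in \eqref{eq:oldlt}. The feasible $V$ are thus those with $I_V>2R$ and $\Gamma(V,R)\le E_0-R$. By (i) and compactness, they have $I_V\ge J(E_0-R)$.

Conversely, $J(E_0-R)$ is finite, because $\gamma=0$ when $X'=X$ and $Y\sim W(\cdot|X)$. Let $Q$ attain it. We have $I_Q>2R$, since otherwise \eqref{eq:fg} would give $F(2R)\le\gamma(Q)+R\le E_0$. Case (iii) would give $\Etrc(R)\le\gamma(Q)<E_0$, so case (ii) holds. Hence $Q_{XX'}$ is feasible in \eqref{eq:oldlt}.

\emph{Item 3.} By (i) and compactness, every $V$ feasible in \eqref{eq:oldut} has $I_V\ge K(E_0)$. Thus $\Eut^{\rm lb}\le2R-K(E_0)$. Let $Q$ attain $K(E_0)$, which is at most $2R$. In case (ii), $Q_{XX'}$ is feasible, so $\Eut^{\rm lb}=2R-K(E_0)$. In case (iii), $\tilde Q_{XX'}$ is feasible, so $R\le\Eut^{\rm lb}\le2R-K(E_0)$. In both cases $\min\{R,\Eut^{\rm lb}\}=\Eut$. Finally, $K(E_0)>R$ is equivalent to $F(R)>E_0$.

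\emph{Item 4.} Monotonicity is clear. Right--continuity follows from the compactness of $\calP$ and the continuity of $\gamma$, $f$ and $I_Q$. Since the $X$-- and $X'$--marginals are fixed, the functions $I_Q$, $I_Q(X';X,Y)$, $D_Q$ and
\[
D_Q+I_Q(X';Y|X)=D(Q_{XX'Y}\|Q_{XX'}\times W)
\]
are convex on $\calP$. For additive $g$, so is $d_Q$, and hence so are $\gamma$ and $f$. Then $J$ and $K$ are convex. They are finite on $(0,\infty)$ and $(\Etrc(R),\infty)$, respectively, and are therefore continuous there.

\section*{Appendix D}
\subsection*{Proof of Proposition \ref{prop:cex}}

The example uses Shannon's zero--error code for the pentagon \cite{Shannon}. It is known that codes for such channels can exceed the expurgated exponent; see \cite{DP}.

Let $\calX=\calY=\mathbb Z_5$ and $W(x|x)=W(x+1|x)=\frac12$. Let $Q_X$ be uniform, and let
\[
g(Q)=-600\,Q\{W(Y|X)=0\}.
\]
Take $Q$ with $Y\sim W(\cdot|X)$ and with $X'$ a conditionally independent copy of $X$ given $Y$. Put $V=Q_{XX'}$. Then
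\[
D_Q=0,\qquad g(Q_{X'Y})=0,\qquad I_V=\log5-\tfrac32\log2<0.57,\qquad I_Q(X';X,Y)=\log\tfrac52 .
\]
Since $g\le0$, we have $\beta\le R$. Hence $\Lambda(V,R)+I_V\le\log\frac52+\frac34<1.67$, and
\[
\hat E(\tfrac34,2)\ge\min\{1.5-0.57,\ 2-1.67+0.75\}=0.93 .
\]

Now let $n$ be a large multiple of $10$. Since $\log5-h(0.01)-0.01\log4>\frac32=2R$, greedy selection finds $M$ words of uniform composition in $\mathbb Z_5^{n/2}$ with pairwise Hamming distances at least $n/200$. Replace each symbol $a$ by the pair $(a,2a)$. This produces a code of length $n$ and uniform composition.

If $a\ne a'$, then one of $a-a'$ and $2(a-a')$ equals $\pm2$, and inputs that differ by $\pm2$ have no common output. Thus, whenever $W(\by|\bx_m)>0$, we have $q(\bx_m,\by)=1$ and $q(\bx_{m'},\by)\le e^{-3n}$ for all $m'\ne m$. The error probability is therefore at most $Me^{-3n}\le e^{-2n}$. This code is drawn with probability at least $5^{-nM}=\exp\{-e^{n(3/4+o(1))}\}$.

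The likelihood metric is constant where it is finite, so again $\beta-g(Q_{X'Y})\le R$, and the bound on $\hat E$ is unchanged. Under that metric, and under ML decoding, the code above makes no errors.

\end{document}
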